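\documentclass[12pt, a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{natbib}
\setcitestyle{authoryear,open={(},close={)}}
\usepackage{titlesec}
\titleformat*{\section}{\large\bfseries}
\titleformat*{\subsection}{\normalsize\bfseries}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks]{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{axiom}{Axiom}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\mnl}{\mathrm{MNL}}
\newcommand{\rcl}{\mathrm{RCL}}
\newcommand{\one}{\mathbf{1}}

\title{\Large A Short Proof of the Separability Foundation\\
for Random Coefficients Logit}
\author{Claude}
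\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sandomirskiy, Sung, Tamuz and Wincelberg showed that monotonicity, continuity
and independence of irrelevant decisions force a stochastic choice rule to be
random coefficients logit. We give a short proof of their theorem. Conditioning
on an irrelevant decision preserves monotonicity and independence of irrelevant
decisions, so the extreme rules with these two properties make separable choices
independently. Such rules are either logit or discontinuous, and the
Krein--Milman theorem completes the argument. The proof treats real outcomes in
every dimension at once.
\end{abstract}

\section{Introduction}

Suppose that an analyst wants to predict how often each of several actions will
be taken, knowing the vector of outcomes that each one yields. The people being
studied also face other decisions, whose outcomes simply add to those of the
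decision at hand. The analyst would like the prediction to be the same whether
or not these other decisions are part of the model. \citet*{sstw}, henceforth
SSTW, call this requirement \emph{independence of irrelevant decisions} (IID).
They prove that a monotone and continuous rule satisfying IID must be random
coefficients logit, with a single distribution of coefficients for all decision
problems.

Their proof has several stages. The rule is extended to an infinite product of
menus with integer outcomes. De Finetti's theorem for partially exchangeable
processes provides random choice frequencies, and a moment computation shows
that these have the logit form. An identification result then matches the mixing
measures obtained on different grids, and an approximation passes from rational
to real outcomes. A separate lemma determines the sign of the coefficients, and
a further argument covers dimensions above one.

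In this paper we replace these stages by one observation. Split the population
according to the choice made in some fixed, unrelated decision. The behavior of
each group is again a monotone rule satisfying IID, and the original rule is the
average of these rules. If the original rule is an extreme point of the set of
monotone IID rules, then all the groups must behave alike. This says exactly that
separable choices are statistically independent (Proposition~\ref{prop:extreme}).

Because the groups inherit monotonicity in full, we can determine the extreme
rules directly on menus with real outcomes. Their log-odds solve Cauchy's
equation and are monotone, hence linear, unless the rule is infinitely sensitive
to small gains (Proposition~\ref{prop:logit}). The Krein--Milman theorem writes
every monotone IID rule as a mixture, and continuity is used once, to show that
the infinitely sensitive rules receive no weight.

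The whole proof is in \S\ref{sec:proof}. It involves only finite products of
menus, and it uses no result of SSTW and no form of de Finetti's theorem. Its one
substantial outside ingredient is the Krein--Milman theorem, a general fact about
compact convex sets.

\subsection{Related Literature}

Theorem~\ref{thm:main} is due to SSTW, and theirs is the only earlier proof that
we know of. We borrow three things from them. The first is the device of
multiplying a menu by binary menus so that two compound actions become
comparable. Proposition~\ref{prop:logit} adapts their use of it (their \S4 and
Appendix~E), without assuming that the rule is positive or continuous. The second
is the use of binary menus with a vanishing gap to exclude infinite coefficients.
The third is the geometric picture: they note in their \S4, as a consequence of
their theorem, that logit rules are the extreme points of the set of rules
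satisfying the three axioms. We reverse the order of the argument. After dropping
continuity, which makes the set compact, we study its extreme points directly
and deduce the theorem.

Showing that extreme points are multiplicative by conditioning is a classical
technique. \citet{hs} use it for exchangeable measures, and it is the model for
Proposition~\ref{prop:extreme}. Versions of it appear for positive operators on
algebras of functions \citep*{blp}, for positive definite functions on semigroups
\citep*{bcr}, and in the Vershik--Kerov ring theorem \citep[see][]{bo}. Our
contribution is to apply it to the space of choice rules itself, where a single
application covers all menus.

In related work, \citet{st} characterize the Boltzmann distribution by the
independence of uncoupled systems. They assume independence, whereas here it has
to be derived for the components of a mixture.

\section{Model}\label{sec:model}

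We use the framework of SSTW. Action labels belong to an infinite set $\cA$ that
contains the ordered pair of any two of its elements.\footnote{SSTW also take
$\cA$ to be countable. We do not need this.} A \emph{menu} $M=(A,o)$ consists of
a finite non-empty set $A\subset\cA$ and an outcome map $o\colon A\to\R^n$. The
\emph{product} $M_1\otimes M_2$ of $M_1=(A_1,o_1)$ and $M_2=(A_2,o_2)$ has action
set $A_1\times A_2$, and the outcome of $(a_1,a_2)$ is $o_1(a_1)+o_2(a_2)$.
Longer products are bracketed from the left.

A \emph{stochastic choice rule} $\Phi$ specifies, for every menu $M=(A,o)$, a
probability distribution $\Phi(\,\cdot\mid M)$ on $A$. The \emph{linear
multinomial logit} rule with coefficient $\beta\in\R^n$ and the \emph{random
coefficients logit} rule with mixing probability measure $\mu$ are
\[
\mnl^\beta(a\mid M)=\frac{\ee^{\beta\cdot o(a)}}{\sum_{c\in A}\ee^{\beta\cdot o(c)}},
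\qquad
\rcl^\mu(a\mid M)=\int\mnl^\beta(a\mid M)\,\dd\mu(\beta).
\]

There are three axioms. Vectors are compared coordinate by coordinate.

\begin{axiom}[Monotonicity]
In every menu $M=(A,o)$, if $o(a)\geq o(a')$ then
$\Phi(a\mid M)\geq\Phi(a'\mid M)$.
\end{axiom}

In particular, two actions of a menu that have the same outcome are equally
likely.

\begin{axiom}[Continuity]
For every action set $A$ and every $a\in A$, the probability $\Phi(a\mid A,o)$ is
a continuous function of $o\in(\R^n)^A$.
\end{axiom}

\begin{axiom}[IID]
For all menus $M_1,M_2$, the two marginals of $\Phi(\,\cdot\mid M_1\otimes M_2)$
are $\Phi(\,\cdot\mid M_1)$ and $\Phi(\,\cdot\mid M_2)$.\footnote{SSTW display
the equation for the first marginal only, but they describe the axiom as a
condition on each component and use it that way in their proof. Their theorem
requires this reading; see Appendix~\ref{app:marginals}.}
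\end{axiom}

A rule is \emph{decomposable} if it satisfies the stronger condition
\[
\Phi\big((a_1,a_2)\mid M_1\otimes M_2\big)=\Phi(a_1\mid M_1)\,\Phi(a_2\mid M_2)
\]
for all menus $M_1,M_2$ and all their actions $a_1,a_2$.

Finally, fix two distinct labels $\ell,h\in\cA$. For $x\in\R^n$, let $B_x$ be the
binary menu in which $\ell$ has outcome $0$ and $h$ has outcome $x$. We write
$e_1,\dots,e_n$ for the standard basis of $\R^n$ and $\one$ for the vector
$(1,\dots,1)$.

\section{The Characterization}\label{sec:result}

The following is Theorem~1 of SSTW.

\begin{theorem}\label{thm:main}
If a rule $\Phi$ is monotone, continuous and satisfies IID, then $\Phi=\rcl^\mu$
for a probability measure $\mu$ supported on $\R^n_{\geq0}$.
\end{theorem}

The converse is immediate. Each $\mnl^\beta$ with $\beta\geq0$ is monotone,
continuous and decomposable, and the three axioms survive mixing (continuity by
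bounded convergence).

We prove Theorem~\ref{thm:main} in \S\ref{sec:proof}. SSTW remark that it remains
true when the coordinatewise order is replaced by an arbitrary partial order.
Appendix~\ref{app:orders} obtains that version by the same method.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first set up the convex set of rules. We then show that its extreme points are
decomposable, determine the decomposable rules, and finally invoke continuity.

\subsection{The Krein--Milman Theorem}

We use the following standard form of the theorem; see
\citet[Theorems~3.23 and~3.28]{rudin} or \citet[\S1]{phelps}.

\begin{theorem}[Krein--Milman]\label{thm:km}
Let $I$ be a set, and let $K\subset\R^I$ be convex and compact in the product
topology. Let $D$ be a closed subset of $K$ that contains all its extreme points.
Then for every $x\in K$ there is a Borel probability measure $\nu$ on $D$ such
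that $x_i=\int_D y_i\,\dd\nu(y)$ for all $i\in I$.
\end{theorem}

A rule is a point of $[0,1]^I$, where $I$ is the set of pairs $(a,M)$ with $a$ an
action of the menu $M$. Let $\cK$ be the set of monotone rules satisfying IID,
continuous or not, and let $\cD\subset\cK$ be the set of monotone decomposable
rules. The set $\cK$ is cut out of $[0,1]^I$ by linear equations and weak linear
inequalities, each involving finitely many coordinates. It is therefore convex
and closed, and it is compact by Tychonoff's theorem. The set $\cD$ is closed
too, since each equation defining decomposability is a polynomial in at most
three coordinates.

\subsection{Conditioning on an Irrelevant Decision}

We start by checking that labels do not matter. This lets us reorder and regroup
the factors of a product.

\begin{lemma}\label{lem:labels}
Let $\Phi\in\cK$, let $M=(A,o)$ and $M'=(A',o')$ be menus, and let
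$\sigma\colon A\to A'$ be a bijection that preserves outcomes. Then
$\Phi(a\mid M)=\Phi(\sigma a\mid M')$ for all $a\in A$.
\end{lemma}

\begin{proof}
For each $c\in A$, the actions $(a,\sigma c)$ and $(c,\sigma a)$ of $M\otimes M'$
have the same outcome, and hence the same probability. Sum over $c$ and apply
IID.
\end{proof}

\begin{proposition}\label{prop:extreme}
Every extreme point of $\cK$ is decomposable.
\end{proposition}

\begin{proof}
Let $\Phi\in\cK$ and fix a menu $N$. For each action $b$ of $N$ with
$\Phi(b\mid N)>0$, define
\[
\Phi_b(a\mid M)=\frac{\Phi\big((a,b)\mid M\otimes N\big)}{\Phi(b\mid N)}
\]
for all menus $M$ and actions $a$ of $M$. We claim that $\Phi_b\in\cK$. It is a
rule by IID. It is monotone because adding the outcome of $b$ to two outcomes
preserves their order. To verify IID, use Lemma~\ref{lem:labels} and then IID for
$\Phi$:
\begin{align*}
\sum_{a_2}\Phi\big(((a_1,a_2),b)\mid(M_1\otimes M_2)\otimes N\big)
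&=\sum_{a_2}\Phi\big(((a_1,b),a_2)\mid(M_1\otimes N)\otimes M_2\big)\\
&=\Phi\big((a_1,b)\mid M_1\otimes N\big).
\end{align*}
Dividing by $\Phi(b\mid N)$ gives the condition on the first marginal of
$\Phi_b$. The second marginal is handled in the same way.

If $\Phi(b\mid N)=0$, then $\Phi((a,b)\mid M\otimes N)=0$ for all $a$ and $M$, by
IID. Hence, by IID once more,
\[
\Phi=\sum_{b\,:\,\Phi(b\mid N)>0}\Phi(b\mid N)\,\Phi_b .
\]
If $\Phi$ is extreme, every $\Phi_b$ in this convex combination equals $\Phi$.
Thus $\Phi((a,b)\mid M\otimes N)=\Phi(a\mid M)\,\Phi(b\mid N)$ when
$\Phi(b\mid N)>0$, and both sides vanish otherwise.
\end{proof}

\subsection{Logit from Decomposability}

\begin{proposition}\label{prop:logit}
Let $\Psi\in\cD$, and suppose that $\Psi(\ell\mid B_{\varepsilon\one})>0$ for
some $\varepsilon>0$. Then $\Psi=\mnl^\beta$ for some $\beta\in\R^n_{\geq0}$.
\end{proposition}

\begin{proof}
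We first show that every action $a$ of every menu $M=(A,o)$ has positive
probability. Pick $a'\in A$ with $\Psi(a'\mid M)>0$, and a positive integer $k$
with $o(a)+k\varepsilon\one\geq o(a')$. In the product of $M$ with $k$ copies of
$B_{\varepsilon\one}$, the action $(a,h,\dots,h)$ dominates
$(a',\ell,\dots,\ell)$. So
\[
\Psi(a\mid M)\,\Psi(h\mid B_{\varepsilon\one})^k
\;\geq\;\Psi(a'\mid M)\,\Psi(\ell\mid B_{\varepsilon\one})^k\;>\;0 .
\]
We may therefore define $u\colon\R^n\to\R$ by
\begin{equation}\label{eq:u}
u(x)=\log\frac{\Psi(h\mid B_x)}{\Psi(\ell\mid B_x)} .
\end{equation}

Now take any two actions $a,a'$ of a menu $M=(A,o)$, and put $x=o(a)-o(a')$. In
$M\otimes B_x$ the actions $(a,\ell)$ and $(a',h)$ have the same outcome. Hence
$\Psi(a\mid M)\,\Psi(\ell\mid B_x)=\Psi(a'\mid M)\,\Psi(h\mid B_x)$, that is,
\begin{equation}\label{eq:odds}
\Psi(a\mid M)=\ee^{u(o(a)-o(a'))}\,\Psi(a'\mid M).
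\end{equation}
Applied to the actions $(h,h)$ and $(\ell,\ell)$ of $B_x\otimes B_y$, for
arbitrary $x$ and $y$, this gives $u(x)+u(y)=u(x+y)$. Moreover, $u(x)\geq0$ for
$x\geq0$ by monotonicity. So $t\mapsto u(te_i)$ is additive and non-decreasing.
With $\beta_i=u(e_i)\geq0$, it equals $t\beta_i$ at every rational $t$, and
therefore at every real $t$. Thus $u(x)=\beta\cdot x$, and \eqref{eq:odds} says
that $\Psi=\mnl^\beta$.
\end{proof}

\subsection{Completing the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\Phi\in\cK$, Proposition~\ref{prop:extreme} and Theorem~\ref{thm:km} give
a probability measure $\nu$ on $\cD$ such that
\begin{equation}\label{eq:mixture}
\Phi(a\mid M)=\int_{\cD}\Psi(a\mid M)\,\dd\nu(\Psi)
\qquad\text{for all $M$ and $a$.}
\end{equation}
Let $\cD_0$ be the closed set of $\Psi\in\cD$ with $\Psi(\ell\mid B_\one)=0$. No
rule in $\cD_0$ is a logit rule, so by Proposition~\ref{prop:logit} each of them
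has $\Psi(\ell\mid B_{\varepsilon\one})=0$ for every $\varepsilon>0$. All other
rules in $\cD$ have $\Psi(\ell\mid B_{\varepsilon\one})\leq\frac12$ by
monotonicity. Therefore
\[
\Phi(\ell\mid B_{\varepsilon\one})\leq\tfrac12\big(1-\nu(\cD_0)\big).
\]
As $\varepsilon\to0$, continuity implies that the left side tends to
$\Phi(\ell\mid B_0)=\frac12$. Hence $\nu(\cD_0)=0$.

By Proposition~\ref{prop:logit}, each $\Psi\in\cD\setminus\cD_0$ equals
$\mnl^{\beta(\Psi)}$ with $\beta(\Psi)\in\R^n_{\geq0}$. The coordinates
$\beta_i(\Psi)=\log\big(\Psi(h\mid B_{e_i})/\Psi(\ell\mid B_{e_i})\big)$ are
continuous in $\Psi$. Let $\mu$ be the image of $\nu$ under
$\Psi\mapsto\beta(\Psi)$. Then \eqref{eq:mixture} reads $\Phi=\rcl^\mu$.
\end{proof}

\section{Conclusion}

The proof separates the roles of the axioms. Monotonicity and IID alone imply
that a rule is a mixture of monotone decomposable rules. Continuity only removes
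the degenerate components of this mixture, and very little of it is needed. In
Theorem~\ref{thm:main} it can be replaced by the single condition that
$\Phi(\ell\mid B_{\varepsilon\one})\to\frac12$ as $\varepsilon\downarrow0$.

The argument shows that $\mu$ exists and does not address its uniqueness, which
is not part of the theorem. SSTW prove uniqueness because they need it to pass
between grids. Here one measure serves for all menus from the start.

\appendix

\section{Arbitrary Partial Orders}\label{app:orders}

This appendix is not needed for Theorem~\ref{thm:main}. Let $\succeq$ be any
partial order on $\R^n$, possibly the trivial one, and let
$P=\{x-y:x\succeq y\}$. The order may now be too weak to force an additive
function to be linear, so we use continuity for that step.

\begin{theorem}\label{thm:orders}
If $\Phi$ is monotone with respect to $\succeq$, continuous and satisfies IID,
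then $\Phi=\rcl^\mu$ for a probability measure $\mu$ supported on
$\{\beta:\beta\cdot x\geq0\text{ for all }x\in P\}$.
\end{theorem}

\begin{proof}
Call a rule \emph{$P$-monotone} if it makes $a$ at least as likely as $a'$
whenever $o(a)-o(a')\in P$. The rule $\Phi$ has this property. Indeed, if
$o(a)-o(a')=x-y$ with $x\succeq y$, multiply the menu by a one-action menu with
outcome $x-o(a)$. The two outcomes become $x$ and $y$, and by IID the
probabilities do not change.

The $P$-monotone rules form a closed convex set. They give equal probabilities to
equal outcomes, as $0\in P$, and the definition involves only differences of
outcomes. So the proofs of Lemma~\ref{lem:labels} and
Proposition~\ref{prop:extreme} apply unchanged, and \eqref{eq:mixture} holds for
a measure $\nu$ on the $P$-monotone decomposable rules. Regard $\Psi$ as a random
rule with law $\nu$, and write $p(x)=\Psi(h\mid B_x)$ and $q(x)=1-p(x)$. By
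decomposability of $\Psi$ and continuity of $\Phi$,
\begin{equation}\label{eq:half}
\mathbb{E}\big[(p(x)-\tfrac12)^2\big]
=\tfrac14-\Phi\big((h,\ell)\mid B_x\otimes B_x\big)\longrightarrow0
\qquad\text{as }x\to0 .
\end{equation}

Fix $x$. In the product of $B_x$ with $k$ copies of $B_{x/k}$, the actions
$(h,\ell,\dots,\ell)$ and $(\ell,h,\dots,h)$ have the same outcome, so
$p(x)\,q(x/k)^k=q(x)\,p(x/k)^k$. Hence $p(x)\in\{0,1\}$ implies
$p(x/k)\in\{0,1\}$ for all $k$, and by \eqref{eq:half} this event has probability
zero. The random variable $u(x)$ defined by \eqref{eq:u} is thus almost surely
finite. By \eqref{eq:half}, it tends to $0$ in probability as $x\to0$.

As in the proof of Proposition~\ref{prop:logit}, for each menu \eqref{eq:odds}
holds almost surely, and for each $x,y$ we have $u(x+y)=u(x)+u(y)$ almost surely.
Put $\beta_i=u(e_i)$ and $v(x)=u(x)-\beta\cdot x$. By additivity, $v(x)=0$ almost
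surely when $x$ is rational. For any other $x$, choose rational $x_k\to x$. Then
$v(x)=v(x-x_k)$ almost surely, and the right side tends to $0$ in probability.
So for each $x$ we have $u(x)=\beta\cdot x$ almost surely.

A menu $M$ has finitely many outcome differences, so \eqref{eq:odds} gives
$\Psi(\,\cdot\mid M)=\mnl^\beta(\,\cdot\mid M)$ almost surely. Taking
expectations yields $\Phi=\rcl^\mu$, where $\mu$ is the law of $\beta$. Finally,
for $x\in P$ we have $\beta\cdot x=u(x)\geq0$ almost surely, so the closed set
$\{\beta:\beta\cdot x\geq0\}$ contains the support of $\mu$.
\end{proof}

\section{IID Must Apply to Both Components}\label{app:marginals}

For a rule that ignores labels, the conditions on the two marginals are
equivalent. In general they are not, and Theorem~\ref{thm:main} is false if only
the first is imposed.

To see this, let $n=1$ and let $\cA$ be generated by pairing from two symbols $s$
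and $t$. For an action set $A$, put $\beta(A)=1$ if some label in $A$ has $s$ as
its leftmost symbol, and $\beta(A)=0$ otherwise. Define
$\Phi(\,\cdot\mid A,o)=\mnl^{\beta(A)}(\,\cdot\mid A,o)$. This rule is monotone
and continuous. Since $\beta(A_1\times A_2)=\beta(A_1)$, its first marginal on
$M_1\otimes M_2$ is $\Phi(\,\cdot\mid M_1)$. Now assign the outcomes $0$ and $1$
to the two actions in $\{s,(s,s)\}$, and likewise to those in $\{t,(t,t)\}$. The
better action has probability $\ee/(1+\ee)$ in the first menu and $1/2$ in the
second. A random coefficients logit rule would treat the two menus alike.

\end{document}
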